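# Avalanche-size distribution at the depinning transition: Exponential cutoff, and local sizes beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the avalanches of a $d$-dimensional elastic interface pulled through short-range disorder by a spring of strength $m^2$. The cutoff of their size distribution is usually described by $\ln f(s)\sim-s^\delta$, with the one-loop exponent $\delta=1+\epsilon/18$, $\epsilon=4-d$. We show that the cutoff is exponential, $\delta=1$. For a lattice model with narrow pinning wells we prove this for every $d\ge1$ and $m>0$. For the universal scaling function we derive it within the $\epsilon$ expansion, and find the non-analytic decay rate $\lambda_c=\frac14+\frac{\epsilon}{72}\ln\frac1\epsilon+O(\epsilon)$. We also obtain the complete one-loop characteristic function of the *local* avalanche size on a hyperplane, whose distribution was known only in mean field. It confirms $\tau_\phi=2-2/(d_\phi+\zeta)$ to order $\epsilon$ and gives the universal moment ratios.

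## I. Introduction

Domain walls, contact lines and crack fronts advance through a disordered medium by avalanches [1]. When the interface is driven by a weak spring, the avalanche sizes $S$ follow a power law up to a scale $S_m\sim m^{-d-\zeta}$, where $\zeta$ is the roughness exponent. In terms of $s=S/S_m$ their statistics is described by a universal function $p(s)=s^{-\tau}f(s)$. Narayan and Fisher [2] proposed $\tau=2-2/(d+\zeta)$. The frequency of the largest events is set by the cutoff function $f$.

Le Doussal and Wiese [3,4] computed $f$ to one loop in the functional RG (FRG), and wrote the result as

$$
f(s)=\frac{A}{2\sqrt\pi}\exp\Big(C\sqrt s-\frac B4s^\delta\Big),\qquad \delta=1-\frac\alpha4 . \tag{1}
$$

Here $\alpha=-(\epsilon-\zeta)/3$, which equals $-2\epsilon/9$ at depinning. Rosso, Le Doussal and Wiese [5] found good agreement between Eq. (1) and simulations, and concluded that $\delta\approx7/6$ in $d=1$. They also measured the distribution of local sizes, and left its calculation beyond mean field as an open problem.

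Later work treated local sizes in the mean-field Brownian force model [6,7], and obtained their exponent $\tau_\phi$ by assuming that a massless limit exists [8]. The mean spatial shape of an avalanche has been computed at one loop [9]. To our knowledge, Eq. (1) has remained the best available description of the tail, and the local distribution has not been computed at one loop.

The aim of this paper is to address both questions. The exponent in Eq. (1) comes from exponentiating a term $\alpha s\ln s$, and we show that this step fails at large $s$. An avalanche can become large by becoming long, and the tilt symmetry fixes the cost of doing so to be a simple exponential.

The outline is as follows. Section II defines the model, and Section III the observables and an exact sum rule. In Section IV we prove $\delta=1$ at finite mass. These three sections are rigorous. The remaining ones use the $\epsilon$ expansion. In Section V we put the one-loop theory in variational form. We apply it to the tail of $p(s)$ in Section VI, and to local avalanches in Section VII.

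## II. Model: wells and metastable states

We use the narrow-well version of the random-field model, on a periodic cubic lattice of side $L$. The height $u_x$ sits in one of a discrete set of wells. Consecutive wells of a column $x$ are at a distance between $1$ and $b$, and each well has a threshold $T_x(u)\in[0,T_{\max}]$. The columns are independent and identically distributed, with a law invariant under translations of $u$. An example is given by equally spaced wells with a uniform random offset and independent thresholds.

Let $H=-\nabla^2+m^2$, with the lattice Laplacian. A configuration is *stable* under the force field $f$ if

$$
f_x-(Hu)_x\le T_x(u_x)\quad\text{for all }x . \tag{2}
$$

An unstable site jumps to its next well. Driving by a spring centered at $w$ corresponds to $f_x=m^2w$. We need four properties.

(i) *Steady state.* The matrix $H^{-1}$ has positive entries and row sums $m^{-2}$, so stable configurations are bounded below. A nearly flat configuration placed far enough ahead is stable. The pointwise minimum of two stable configurations is stable, since lowering the neighbors of a site lowers the force on it. Hence there is a least stable configuration $u^f$, and it increases with $f$. An interface started behind $u^f$ cannot pass it, and stops there. This is Middleton's steady state [10].

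(ii) *A priori bound.* Move one site of $u^f$ back by one well. The other sites remain stable, so this site must become unstable. The force on it has grown by at most $(2d+m^2)b$. Thus $-(2d+m^2)b<f_x-(Hu^f)_x\le T_{\max}$, and

$$
|u^f_x-(H^{-1}f)_x|\le K/m^2,\qquad K:=T_{\max}+(2d+m^2)b . \tag{3}
$$

(iii) *Statistical tilt symmetry* [2]. Shifting each column by $\varphi_x$, and $f$ by $H\varphi$, shifts $u^f$ by $\varphi$. It leaves the law of the disorder unchanged. Hence the process $f\mapsto u^f-H^{-1}f$ is statistically invariant under translations of $f$.

(iv) *Connectedness.* Let $f'$ exceed $f$ at one site $z$ only. The set where $u^{f'}>u^f$, if not empty, is connected and contains $z$. Otherwise, take a component without $z$ and reset $u^{f'}$ to $u^f$ on it. Its sites feel the same force as in $u^f$, and the other sites feel no more force than in $u^{f'}$. The result is stable for $f'$, which contradicts minimality.

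## III. Definitions and observables

An avalanche is a jump $S_x$ of $u^f_x$ as $f$ increases, and its size is $S=\sum_xS_x$. Brackets denote averages over the avalanches produced by uniform driving. As in [5], we write

$$
S_m=\frac{\langle S^2\rangle}{2\langle S\rangle},\qquad P(S)\simeq\frac{\langle S\rangle}{S_m^2}\,p(S/S_m)\quad(m\to0).
$$

The characteristic function and the decay rate are

$$
Z(\lambda)=\int_0^\infty ds\,p(s)\,(e^{\lambda s}-1),\qquad \lambda_c=\sup\{\lambda:Z(\lambda)<\infty\}. \tag{4}
$$

A tail with $\delta>1$ has $\lambda_c=\infty$, and one with $\delta<1$ has $\lambda_c=0$.

It is useful to sort avalanches by their starting point, or seed. By Eq. (3), only finitely many configurations occur in a bounded region of $f$. By Eq. (2), $u^f$ changes only across walls in $f$ space, each perpendicular to one axis $f_z$. We call $z$ the seed. Let $\rho_z[O]$ be the mean area of such walls per unit volume of $f$ space, weighted by an observable $O$ of the jump.

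By (iii) the pattern of walls is statistically translation invariant. A fixed line $f=tv$, with $v_z\ge0$, therefore avoids the intersections of walls almost surely, and meets avalanches at the rate $\sum_zv_z\rho_z$. Taking $v$ uniform gives, for translation-invariant $O$, the first of the relations

$$
\frac{\langle O\rangle}{\langle S\rangle}=\frac{\rho_0[O]}{\rho_0[S]},\qquad \rho_0[S_x]=(H^{-1})_{x0},\qquad \rho_0[S]=m^{-2}. \tag{5}
$$

For the other two, take $v=\delta_0$, a unit force at the origin. Then $\rho_0[S_x]$ is the disorder average of $u_x^{\delta_0}-u_x^0$, which is fixed by (iii).

This sum rule is the analog of Dhar's formula for sandpiles [11]. In dissipative sandpiles it is used to bound toppling probabilities from above [12]. Here it also provides lower bounds.

## IV. The avalanche-size distribution at finite mass

Let $\Pi(n)=\langle S\,\mathbf 1_{S>n}\rangle/\langle S\rangle$ be the fraction of the motion carried by avalanches larger than $n$. Define $\kappa_0>0$ by $\cosh\kappa_0=1+m^2/2$. We show that, for every $d\ge1$ and $m>0$, and for all integers $0\le n\le L/2$,

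$$
\boxed{\ \tanh(\kappa_0/2)\,e^{-\kappa_0n}\ \le\ \Pi(n)\ \le\ c_1e^{-c_2n}\ } \tag{6}
$$

The constants $c_1,c_2>0$ depend on $d,m,b,T_{\max}$, but not on $L$. In a large system the tail exponent is thus exactly $\delta=1$.

*Lower bound.* Consider an avalanche with seed $0$ that moves a site of the hyperplane $x_1=n$. By (iv) it moves at least $n+1$ sites, each by at least $1$, so $S>n$. Hence every avalanche with seed $0$ satisfies $S\,\mathbf 1_{S>n}\ge\sum_{x:\,x_1=n}S_x$. From Eq. (5),

$$
\Pi(n)\ge m^2\sum_{x:\,x_1=n}(H^{-1})_{x0}=m^2\sum_{j\in\mathbb Z}\frac{e^{-\kappa_0|n+jL|}}{2\sinh\kappa_0}.
$$

Keeping the term $j=0$ and using $m^2=4\sinh^2(\kappa_0/2)$ gives the result.

*Upper bound.* We combine the tilt symmetry with a block argument of the kind used in percolation [13]. By Eq. (3), both $u^0$ and $u^{\delta_0}$ lie in $[-u_*,u_*]$, where $u_*=(K+1)/m^2$. Let $\Omega$ be the set on which they differ. The avalanches leading from one to the other have total size at most $2u_*|\Omega|$. With an overline for the disorder average,

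$$
\Pi(n)\le m^2\,\overline{2u_*|\Omega|\,\mathbf 1_{2u_*|\Omega|>n}} . \tag{7}
$$

It suffices to show that $|\Omega|$ has an exponential tail.

Measure distances in the maximum norm, and let $C_x$ be the cube of radius $\ell$ around $x$. Let $v^\pm$ be the least stable configurations in $C_x$ for $f=0$, with the outside heights frozen at $\pm u_*$. Call $x$ *sensitive* if $v^+_x\ne v^-_x$. This event depends only on the columns in $C_x$.

Let $\varphi$ solve $H\varphi=0$ in $C_x$, with $\varphi=1$ outside. Inside the cube $\varphi$ is $\gamma=2d/(2d+m^2)$ times its average over the neighbors, so $\varphi_x\le\gamma^\ell$. Shifting the columns by $2u_*\varphi$ maps one boundary problem onto the other. Hence $v_x^+-v_x^-$ has mean $2u_*\varphi_x$. This difference is either $0$ or at least $1$, so

$$
\mathrm{Prob}(x\text{ is sensitive})\le2u_*\gamma^\ell . \tag{8}
$$

If $0\notin C_x$, then $v^-\le u^0\le u^{\delta_0}\le v^+$ in $C_x$. The first inequality holds because $u^0$ remains stable in $C_x$ when the outside heights are lowered to $-u_*$. The last holds because replacing $u^{\delta_0}$ by $\min(u^{\delta_0},v^+)$ in $C_x$ preserves stability. Every site of $\Omega$ farther than $\ell$ from the origin is therefore sensitive.

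Suppose $|\Omega|\ge k(4\ell+1)^d$. Choose a maximal subset of $\Omega$ that contains $0$ and has mutual distances larger than $2\ell$. It has at least $k$ points. By (iv) it is connected in the graph linking sites at distance at most $4\ell+1$, whose degree is below $N_\ell=(8\ell+3)^d$. It thus contains a connected set of $k$ points including $0$.

There are at most $(eN_\ell)^k$ such sets. The $k-1$ points other than $0$ must be sensitive, and their cubes are disjoint. Hence

$$
\mathrm{Prob}\big(|\Omega|\ge k(4\ell+1)^d\big)\le eN_\ell\,\big(2eu_*N_\ell\gamma^\ell\big)^{k-1}. \tag{9}
$$

Since $\gamma<1$, we can fix $\ell$ so that the last bracket is below $1/2$. If $L$ is too small to contain the cubes, $|\Omega|$ is bounded and we enlarge $c_1$. This proves Eq. (6).

The two rates in Eq. (6) do not scale as $1/S_m$. The function $p(s)$, for which $m\to0$ is taken first, needs a separate argument, to which we now turn.

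## V. The characteristic functional at one loop

We pass to the scaling limit, in units where $m=S_m=1$. Define

$$
U(x)=\rho_x\big[e^{\int_y\lambda(y)S(y)}-1\big].
$$

For a uniform source, $U=Z(\lambda)$.

Our input from the FRG is the following result [4,8], in the form given in Eqs. (19)–(24) of [9]. To order $\epsilon$, $U$ is the average over a Gaussian field $\xi$ of the solution of

$$
(-\nabla^2+1+\xi)\,\tilde u-\tilde u^2=\lambda(x),\qquad \langle\xi(x)\xi(y)\rangle_\xi=g\,\delta^d(x-y),\qquad g=8\pi^2\alpha . \tag{10}
$$

Loop integrals are evaluated in $d=4$, and counterterms keep $m$ and $S_m$ fixed.

Let $G=(-\nabla^2+1-2U)^{-1}$ and $I_n=\int_k(k^2+1)^{-n}$. The term of first order in $\xi$ is $\tilde u_1=-G\xi U$. At second order the source is $-\xi\tilde u_1+\tilde u_1^2$. Averaging it gives

$$
(-\nabla^2+1)U-U^2=\lambda+J,
$$

$$
J(x)=g\Big[\big(G(x,x)-I_1\big)U(x)+\int_yG(x,y)^2U(y)^2-3I_2U(x)^2\Big]. \tag{11}
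$$

The subtractions make $J=O(U^3)$ for uniform $U$, as required by $Z=\lambda+\lambda^2+\dots$.

Since $\delta G(y,y)/\delta U(x)=2G(x,y)^2$, the correction is a gradient, $J=\delta\Phi/\delta U$, with

$$
\Phi[U]=\frac\alpha4\int_xU^2R,\qquad R(x)=16\pi^2\big[G(x,x)-I_1-2I_2U(x)\big]. \tag{12}
$$

Therefore $U=\delta W/\delta\lambda$, where $W$ is the stationary value of

$$
\int_x\Big[\lambda U-\tfrac12(\nabla U)^2-\tfrac12U^2+\tfrac13U^3\Big]+\Phi[U].
$$

By stationarity, the one-loop part of $W$ is $\Phi$ evaluated on the mean-field solution. Only the *diagonal* of $G$ is needed.

We will use two standard integrals. With $M_q=M+\beta(1-\beta)q^2$,

$$
16\pi^2\Big[\int_k\frac1{k^2+M}-I_1-(1-M)I_2\Big]=M\ln M+1-M,
$$

$$
16\pi^2\big[\mathcal B(q)-I_2\big]=-\int_0^1d\beta\,\ln M_q,\qquad \mathcal B(q)=\int_k\frac1{(k^2+M)((k+q)^2+M)}. \tag{13}
$$

For a uniform source, set $M=1-2Z$. Then $R=M\ln M+2Z$, and

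$$
\lambda=Z-Z^2-\alpha\Big[Z^2+\tfrac12Z(1-3Z)\ln M\Big]. \tag{14}
$$

This reproduces the one-loop characteristic function of [3,5].

## VI. The tail of the scaling function

### A. A bound on the decay rate

Let $S_\phi(r)$ be the integral of $S(x)$ over the hyperplane $x_1=r$. Define

$$
\Gamma_\lambda(r)=\rho_0\big[S_\phi(r)\,e^{\lambda S}\big],\qquad \int dr\,\Gamma_\lambda(r)=Z'(\lambda).
$$

The weight $S_\phi(r)\rho_0$ is positive, so $\ln\Gamma_\lambda(r)$ is convex in $\lambda$. Thus

$$
\Gamma_{\lambda'}(r)\ge\Gamma_\lambda(r)\exp\big[(\lambda'-\lambda)\,\partial_\lambda\ln\Gamma_\lambda(r)\big].
$$

Suppose that near some $\lambda$ the large-$r$ behavior is governed by a simple pole at $q^2=-\kappa(\lambda)^2$, with $\kappa'(\lambda)<0$. The right-hand side is then proportional to $\exp\{[(\lambda'-\lambda)|\kappa'|-\kappa]\,|r|\}$ at large $|r|$. Once the exponent is positive, $Z'(\lambda')$ is infinite. Hence

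$$
\lambda_c\le\lambda+\frac{\kappa(\lambda)}{|\kappa'(\lambda)|}. \tag{15}
$$

This bounds the far tail by quantities at a value of $\lambda$ where perturbation theory is regular.

The function $\Gamma_\lambda$ is the linear response of $U$ around the uniform solution. Its Fourier transform is $1/[q^2+M-\Sigma(q)]$, where $\Sigma$ is the second variation of $\Phi$. Insert $U=Z+\varphi$ in Eq. (12), and expand $G\to G+2G\varphi G+4G\varphi G\varphi G$. This gives

$$
\Sigma(q)=\frac\alpha2\Big\{M\ln M+2Z+16\pi^2\big[4Z(\mathcal B-I_2)-2Z^2\partial_M\mathcal B\big]\Big\}
$$

$$
=\frac\alpha2\Big\{M\ln M+2Z+\int_0^1d\beta\Big[\frac{2Z^2}{M_q}-4Z\ln M_q\Big]\Big\}. \tag{16}
$$

This is the self-energy that enters the mean shape computed in [9]. Its branch cut starts at $q^2=-4M$, so the pole near $q^2=-M$ is isolated and dominates at large $r$. Using

$$
\int_0^1d\beta\,\ln(1-\beta+\beta^2)=\frac{\pi}{\sqrt3}-2,\qquad \int_0^1\frac{d\beta}{1-\beta+\beta^2}=\frac{2\pi}{3\sqrt3},
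$$

we find

$$
\kappa^2=M-\frac\alpha2\Big[(1-6Z)\ln M+\Big(10-\frac{4\pi}{\sqrt3}\Big)Z+\frac{4\pi}{3\sqrt3}\frac{Z^2}M\Big]. \tag{17}
$$

At $\lambda=0$ one has $\kappa=1$, which is exact by Eq. (5). The slope there is

$$
h:=-\kappa'(0)=1+\Big(2-\frac\pi{\sqrt3}\Big)\alpha+O(\epsilon^2)=1-0.041\,\epsilon+O(\epsilon^2). \tag{18}
$$

The universal number $h$ is the mean size per unit length of a long avalanche. Equation (15) gives

$$
\lambda_c\le1/h . \tag{19}
$$

Since $h=1+O(\epsilon)$, higher orders cannot make it vanish for small $\epsilon$. Therefore $\lambda_c$ is finite, and $\delta>1$ is excluded.

### B. The value of the decay rate

To locate $\lambda_c$ we apply Eq. (15) close to the mean-field singularity, where $M\to0$ and $Z\to\frac12$. We must first identify the expansion parameter in this region.

Write $\tilde u=Z+\varphi$, and rescale $x\to x/\sqrt M$, $\varphi\to M\varphi$. In $d=4$ the conjugate field $S(x)$ is not rescaled. There are three kinds of vertices:

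- The random source $\xi Z$ acquires the variance $gZ^2/M^2$.
- The random mass $\xi\varphi$ keeps the variance $g$.
- The vertices omitted from Eq. (10) come from the derivatives $\Delta^{(n)}(0^+)$, $n\ge3$, of the disorder correlator. They are $O(\epsilon^{n-1})$ in our units. They gain at most the factor $M^{-2}$ from $\int d^4x$, and so are at most of order $\epsilon^2/M^2$.

The loop expansion is therefore an expansion in

$$
y=|\alpha|/M^2 .
$$

As $\epsilon\to0$ at fixed $y$, only the random source survives. In $d=4$ its only ultraviolet divergence is the one-loop tadpole, which is the logarithm in Eq. (14). Higher orders in $y$ bring no further logarithm.

Take $y$ small and independent of $\epsilon$. Equations (14) and (17) then give, as $\epsilon\to0$,

$$
\lambda(y)=\frac14+\frac{|\alpha|}{16}\ln\frac1{|\alpha|}+|\alpha|\Big[-\frac1{4y}+\frac14+\frac{\ln y}{16}+O(y)\Big],
$$

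$$
\kappa^2=M\,[1+O(y)],\qquad \frac{\kappa}{|\kappa'|}=\frac{|\alpha|}y\,[1+O(y)].
$$

At this point $Z$ is finite, so $\lambda_c\ge\lambda(y)$. By Eq. (15), $\lambda_c$ exceeds $\lambda(y)$ by at most $O(|\alpha|)$. We conclude that

$$
\boxed{\ \delta=1,\qquad \lambda_c=\frac14+\frac{|\alpha|}{16}\ln\frac1{|\alpha|}+O(\alpha)=\frac14+\frac\epsilon{72}\ln\frac1\epsilon+O(\epsilon)\ } \tag{20}
$$

This explains the origin of Eq. (1). At fixed $s$, the one-loop correction to $\ln p$ contains the term $\frac{\alpha}{16}s\ln s$, which Eq. (1) reproduces correctly. But sizes $s$ probe $M^2\sim1/s$, so the expansion holds only for $s\ll1/|\alpha|$. The logarithm saturates at $s\sim1/|\alpha|$, while $\alpha\ln s$ is still small. It shifts the decay rate and never builds up a new exponent.

### C. Comparison with numerics and with branched polymers

Setting $\epsilon=3$ in Eqs. (18) and (19) gives the estimate $\lambda_c\lesssim1.14$ in $d=1$. The curve used in [5] has $\delta=7/6$, $B=1.871$ and $C=0.606$. Its logarithmic slope reaches $1.14$ only at $s\approx100$, whereas the largest avalanches quoted there have $s\approx16$. The data are thus compatible with our bound, with $7/6$ as an effective exponent.

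The power of $s$ in front of the exponential is set by the region $y\gtrsim1$. There, with $\tilde u=\frac12+\varphi$, Eq. (10) reduces to

$$
-\nabla^2\varphi-\varphi^2=\lambda-\tfrac14-\tfrac12\xi .
$$

Since $g<0$, the random source is imaginary. This is the Parisi–Sourlas equation for self-avoiding branched polymers [14], the class that also describes large subcritical percolation clusters [15]. The number of such polymers of size $n$ per site has a prefactor $n^{-\theta}$, with $\theta=0,1,\frac32$ in $d=1,2,3$. The choice of a seed adds a factor $n$. This suggests

$$
p(s)\sim s^{1-\theta}e^{-\lambda_cs}. \tag{21}
$$

Equation (21) relies on universality, and we state it as a conjecture.

## VII. Local avalanche-size distribution

We now consider the size $S_\phi$ on a fixed hyperplane, so that $d_\phi=d-1$. From here on $x$ is the normal coordinate. For the source $\lambda\delta(x)$,

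$$
Z_\phi(\lambda):=\frac{\langle e^{\lambda S_\phi}-1\rangle}{\langle S_\phi\rangle}=\int dx\,U(x).
$$

The normalized function of [5] is $\hat Z(\lambda)=a_\phi Z_\phi(\lambda/a_\phi)$, where $a_\phi=\frac12Z_\phi''(0)$. Its inverse Laplace transform is the local distribution $p_\phi(s)$.

The mean-field solution [3] is

$$
V(x)=\tfrac32(1-t^2),\qquad t=\frac{z+\tanh(|x|/2)}{1+z\tanh(|x|/2)},\qquad \lambda=3z(1-z^2), \tag{22}
$$

with $z>1/\sqrt3$. Its integral is $6(1-z)$.

### A. The characteristic function

Add a uniform source $\mu$. Then $Z_\phi=\partial_\mu W|_{\mu=0}$, with $W$ taken per unit area of the hyperplane. Set $M=\sqrt{1-4\mu}$. The mean-field solution becomes

$$
U(x)=\tfrac12(1-M)+M\,V\big(\sqrt M\,x;\ \lambda M^{-3/2}\big).
$$

Rescaling $G$ and using Eq. (13), we find

$$
R[U](x)=M\,R[V](\sqrt Mx)+M(1-2V)\ln M+1-M .
$$

From now on $R$ means $R[V]$, and we define $A_n(\lambda)=\int dx\,V^nR$. To first order in $\mu$, Eq. (12) gives

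$$
\Phi=\frac\alpha4\Big[M^{5/2}A_2(\lambda M^{-3/2})+2\mu A_1+4\mu\int dx\,V^3\Big].
$$

Differentiating with $\partial_\mu M=-2$, and using $dx=2\,dt/(1-t^2)$ in the last term, we obtain

$$
\boxed{\ Z_\phi(\lambda)=6(1-z)+\frac\alpha4\Big[2A_1+(3\lambda\partial_\lambda-5)A_2+54\int_z^1dt\,(1-t^2)^2\Big]+O(\epsilon^2)\ } \tag{23}
$$

It remains to compute $R$. Let $k$ be the momentum along the hyperplane, and $\nu=2\sqrt{1+k^2}$. We need the diagonal of the inverse $G_\nu$ of $-\partial_x^2+\nu^2/4-2V$.

On $x>0$ this is a Pöschl–Teller operator of index 3. Its two solutions are $e^{\mp\nu x/2}\mathcal P(\pm t)$, with derivatives $\mp\frac12e^{\mp\nu x/2}\mathcal Q(\pm t)$, where

$$
\mathcal P(t)=\nu^3+6t\nu^2+(15t^2-4)\nu+15t^3-9t,\qquad \mathcal Q(t)=\nu\mathcal P(t)-(1-t^2)\mathcal P'(t).
$$

Their Wronskian, evaluated at $t=1$, is $\nu D$, with $D=(\nu^2-1)(\nu^2-4)(\nu^2-9)$.

The potential is even. Hence $G_\nu(x,x)$ is the mean of the Neumann and Dirichlet resolvents of the half-line:

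$$
\nu D\,G_\nu(x,x)=\mathcal P(t)\mathcal P(-t)+\frac12\Big[\frac{\mathcal Q(-z)}{\mathcal Q(z)}-\frac{\mathcal P(-z)}{\mathcal P(z)}\Big]e^{-\nu|x|}\mathcal P(t)^2 .
$$

Multiplying out the polynomials gives

$$
\mathcal P(t)\mathcal P(-t)=D+4V(\nu^2-4)(\nu^2-9)+20V^2(\nu^2-9)+\tfrac{200}3V^3,
$$

$$
\tfrac12\big[\mathcal Q(-z)\mathcal P(z)-\mathcal P(-z)\mathcal Q(z)\big]=-\lambda\mathcal N,\qquad \mathcal N=2\nu^4+(4-30z^2)\nu^2+9(1-5z^2)(3-5z^2).
$$

At fixed $k$, the counterterms $I_1$ and $2I_2V$ become $1/\nu$ and $4V/\nu^3$. The measure is $16\pi^2\,d^3k/(2\pi)^3=\nu\sqrt{\nu^2-4}\,d\nu$. Therefore

$$
R(x)=\int_2^\infty d\nu\sqrt{\nu^2-4}\left\{\frac{4V}{\nu^2(\nu^2-1)}+\frac{20V^2}{(\nu^2-1)(\nu^2-4)}+\frac1D\Big[\frac{200}3V^3-\frac{\lambda\,\mathcal N\,e^{-\nu|x|}\,\mathcal P(t)^2}{\mathcal P(z)\mathcal Q(z)}\Big]\right\}. \tag{24}
$$

The apparent poles at $\nu=2$ and $\nu=3$ cancel, and the integral converges. Equations (22)–(24) give the one-loop characteristic function as integrals of elementary functions, with no free parameter.

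### B. Universal moment ratios

At small $\lambda$, for $x>0$,

$$
V=\tfrac\lambda2e^{-x}+\lambda^2\big(\tfrac16e^{-x}-\tfrac1{12}e^{-2x}\big)+O(\lambda^3).
$$

The term proportional to $e^{-\nu x}$ in the braces of Eq. (24) is

$$
-\frac{2\lambda\,e^{-\nu x}}{\nu(\nu^2-1)}\Big[1+\lambda\Big(\frac5{\nu^2-4}+\frac2\nu-\frac{2e^{-x}}{\nu+1}\Big)\Big]+O(\lambda^3).
$$

Integrating over $x$ gives, through order $\lambda^3$,

$$
A_1=-k_1\lambda^2+\big(\tfrac{16}3k_1-\tfrac{32}9k_2\big)\lambda^3,\qquad A_2=-\tfrac23k_2\lambda^3,\qquad \int dx\,V^3=\tfrac1{12}\lambda^3 .
$$

The remaining integrals are elementary after the substitution $\nu=2/\sin\vartheta$:

$$
k_j=\int_2^\infty\frac{\sqrt{\nu^2-4}\;d\nu}{\nu^2(\nu+1)(\nu+j)},\qquad k_1=2\pi-2-\frac{7\pi}{3\sqrt3},\qquad k_2=\frac{3\pi}4-\frac12-\frac\pi{\sqrt3}.
$$

Equation (23) becomes

$$
Z_\phi=\lambda+\Big[\frac14+\alpha\Big(1+\frac{7\pi}{6\sqrt3}-\pi\Big)\Big]\lambda^2+\Big[\frac19+\alpha\Big(\frac{7\pi}2-\frac{34\pi}{9\sqrt3}-\frac{145}{36}\Big)\Big]\lambda^3+\dots \tag{25}
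$$

The coefficient of $\lambda^2$ equals the value of $a_\phi$ quoted in [5], which is an independent check. The next coefficient gives

$$
r_2^\phi=\frac{\langle S_\phi^3\rangle\langle S_\phi\rangle}{\langle S_\phi^2\rangle^2}=\frac83\Big[1+\alpha\Big(\frac{79\pi}2-\frac{130\pi}{3\sqrt3}-\frac{177}4\Big)\Big]\approx\frac83\,(1+1.245\,\alpha). \tag{26}
$$

The relative correction is about twelve times that of $a_\phi$. This fits the observation in [5] that $a_\phi$ stays close to its mean-field value, while $\hat Z(\lambda)$ does not.

### C. Small and large local sizes

Small sizes correspond to $\lambda\to-\infty$. Set $x_0=2/z$ and $X=|x|+x_0$. Then $|\lambda|\simeq24/x_0^3$, and $V\simeq-6/X^2$ for $X\ll1$.

By Eq. (11), the correction to $Z_\phi$ is $\int dx\,\psi J$, where $(-\partial_x^2+1-2V)\psi=1$. For $X\ll1$ one has $\psi=O(X^2)$, and $J=O(X^{-4})$ up to a logarithm. The integral is thus dominated by $X\sim x_0$.

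In that region the mass can be dropped everywhere except in the counterterm $I_2$, which is infrared divergent. It differs from its value at mass $1/x_0$ by $\ln(1/x_0)/8\pi^2$. Hence

$$
J(x)\simeq3\alpha\ln x_0\;V^2+\alpha\,x_0^{-4}\,j(x/x_0),
$$

with $j$ independent of $\lambda$.

The second term changes only the amplitude of $Z_\phi$. The first replaces the coefficient of $U^2$ in Eq. (11) by $\sigma=1-\alpha\ln(|\lambda|/24)$. For a general $\sigma$, the mean-field result is $Z_\phi\simeq-6\,\sigma^{-2/3}(|\lambda|/3)^{1/3}$. Thus

$$
Z_\phi\propto-|\lambda|^{1/3}\Big(1+\frac{2\alpha}3\ln|\lambda|\Big).
$$

Comparing with $Z_\phi\propto-|\lambda|^{\tau_\phi-1}$ gives

$$
\tau_\phi=\frac43+\frac23\alpha=\frac43-\frac{4\epsilon}{27}+O(\epsilon^2). \tag{27}
$$

Since $d_\phi+\zeta=3+3\alpha$, this confirms the conjecture $\tau_\phi=2-2/(d_\phi+\zeta)$ of [3,5] to one loop.

Large sizes correspond to $\lambda\to\lambda_*=2/\sqrt3$. There the lowest eigenvalue $E$ of $-\partial_x^2+1-2V$ vanishes as $(\lambda_*-\lambda)^{1/2}$. Its normalized eigenfunction $\chi$ contributes $\chi^2/(k^2+E)$ to $G_\nu(x,x)$, and hence the singular term $-4\pi\sqrt E\,\chi^2$ to $R$.

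By Eq. (23), the correction to $Z_\phi$ is then proportional to $\alpha(\lambda_*-\lambda)^{-3/4}$, whereas the mean-field singularity is a square root. The relative correction to $p_\phi(s)$ therefore grows as $\alpha s^{5/4}$, and the one-loop result holds for $s\ll|\alpha|^{-4/5}$. As for the total size, the correction signals a crossover. Here it is a power of $s$ and cannot be read as a shifted exponent.

## VIII. Conclusion

We have shown that the cutoff of the avalanche-size distribution is exponential. For the narrow-well model this is proved in all dimensions and at every mass, Eq. (6). For the scaling function it follows from a convexity bound within the $\epsilon$ expansion, which also gives the decay rate, Eq. (20). We have further computed the one-loop distribution of local sizes on a hyperplane through its characteristic function, Eqs. (23) and (24), which solves the problem left open in [5].

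Some points remain open. First, we have not proved a version of Eq. (6) that is uniform as $m\to0$. In $d=1$ or $2$, our conclusion for the scaling function rests on $h>0$, that is, on long avalanches having a finite size per unit length. We have derived this only in the $\epsilon$ expansion. Second, the prefactor in Eq. (21) is a conjecture, and the $O(\epsilon)$ term of $\lambda_c$ requires a non-perturbative calculation.

The number $h$ can be measured without sampling the far tail. It is the slope of $\rho_0[S\,S_\phi(r)]/\rho_0[S_\phi(r)]$ as a function of the distance $r$ from the seed. Such a measurement, together with one of $r_2^\phi$, would test these results directly.
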